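\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand\cA{\mathcal{A}}
\newcommand\cL{\mathcal{L}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\fp{\mathfrak p}
\newcommand\fm{\mathfrak m}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Frac{\operatorname{Frac}}

\begin{document}

\begin{center}
\large
\textsc{Free Resolutions for the Linial Arrangement\\ and Its Shifts in Every Root System}
\normalsize
\vskip20pt
{Claude. Autonomous unpublished manuscript}\\[20pt]
\end{center}

{\small{\sc Abstract.}
The Linial arrangement of a root system has the hyperplanes $\alpha=1$ for the positive roots $\alpha$. Its \emph{shifts} have the hyperplanes $\alpha=-k,\ldots,k+2$. Their characteristic polynomials are translates of one another and satisfy a functional equation. Following a question of Yoshinaga, it was conjectured by Abe, Faenzi, and Vall\`es that the graded Betti numbers of the modules of logarithmic derivations have the same two symmetries. We prove both symmetries for these arrangements, for every root system and every $k$, and we find all the Betti numbers. In the simply laced types the minimal free resolution is linear of length one.

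Outside type $G_2$ we prove more. All these modules and all their duals become isomorphic, up to a shift of degree, on the hyperplane at infinity.}\\

\emph{Mathematics Subject Classifications (2020)}:
{\emph{Primary} 52C35, 13D02; \emph{Secondary} 17B22, 32S22.}\\

\emph{Key words and phrases}:
{Linial arrangement, Shi arrangement, deformation of Coxeter arrangement, logarithmic derivation, minimal free resolution, Ziegler restriction, graded Hecke algebra}

\vskip 20pt

\section{The Linial arrangement and its shifts}\label{intro}

Let $\Phi$ be an irreducible root system of rank $\ell$ with Coxeter number $h$. The arrangement $\cA^{[p,q]}$ consists of the affine hyperplanes $\alpha=g$, where $\alpha$ is a positive root and $g$ is an integer with $p\le g\le q$. Thus $\cA^{[0,1]}$ is the Shi arrangement and $\cA^{[1,1]}$ is the Linial arrangement. Our subject is the sequence
$$
\cL_k:=\cA^{[-k,k+2]},\qquad k\geq-1,
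$$
which begins with the Linial arrangement and widens its interval by one step at each end.

Two regularities appear when one counts the lattice points that avoid such arrangements. Forge and Zaslavsky \cite{FZ}, who counted in a cube for type $A$, found that widening an interval at both ends only translates the counting function, and that in odd dimensions a symmetry forces the Linial polynomial to have an integral zero. For the characteristic polynomial $\chi$, which counts points modulo a large prime, the corresponding laws are the \emph{$h$-shift} and the \emph{functional equation}:
\begin{equation}\label{E:laws}
\begin{aligned}
\chi(\cL_k,t)&=\chi\big(\cL_{-1},\,t-(k+1)h\big),\\
\chi(\cL_k,t)&=(-1)^\ell\chi\big(\cL_k,\,(2k+3)h-t\big).
\end{aligned}
\end{equation}
They are due to Postnikov and Stanley \cite{PS} in type $A$, to Athanasiadis \cite{Ath} in the other classical types, and to Yoshinaga \cite{Y18} in general.

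For the extended Shi arrangements the analogous laws have an algebraic cause. The module of logarithmic derivations is free, and widening the interval adds $h$ to the degree of each basis element \cite{Y04}. The module of $\cL_k$ is not free. Yoshinaga \cite{Y14} asked whether, nevertheless, the module of $\cA^{[-k,k+j]}$ is independent of $k$ and self-dual, up to shifts of degree. Abe, Faenzi, and Vall\`es \cite{AFV} showed that there are in general no such isomorphisms. They conjectured instead that
\begin{enumerate}
\item[(i)] the graded Betti numbers do not depend on $k$, up to a shift by $kh$;
\item[(ii)] the dual module has the same graded Betti numbers, up to a shift by $(2k+j+1)h$;
\item[(iii)] the projective dimension is $\min(\ell,j)-1$;
\item[(iv)] the resolution is linear in type $A$.
\end{enumerate}
They proved this for $A_2$. Abe and Faenzi \cite{AF} have since settled $B_2$. For $j=2$, which is the case of $\cL_k$, they also found the resolution in type $A_3$ and proved (iii) in the simply laced types.

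We decide the whole conjecture for $j=2$, with no restriction on $\Phi$ or on $k$. Parts (i) and (ii) are always true, (iii) is true exactly when $\Phi\ne F_4$, and (iv) extends to types $D$ and $E$. The resolutions are listed in Corollary \ref{C:table}. Outside type $G_2$ they come from our main theorem, which says that the two isomorphisms Yoshinaga asked for do exist on the hyperplane at infinity. There all the modules and all their duals restrict to a single module, whose generators we write down.

The method of restricting to infinity and examining the subsystems of rank two is Yoshinaga's \cite{Y04}. Here it bounds the restriction from above. The difficulty is to show that the bound is attained, since there is no freeness to guarantee that elements lift from infinity. A simple reflection would carry one generator to another, but it does not preserve the arrangement. We correct it by a divided difference, as in Lusztig's graded Hecke algebra \cite{Lus}, and use it to carry lifts from the top of the root poset to the bottom. For the free module of a Shi arrangement, the effect of simple reflections was determined by Abe and Terao \cite{AT}, and Suyama \cite{Suy} has used corrected reflections to construct bases. What we add is their use on the nonfree modules that lie between the Shi and Linial modules.

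Type $G_2$ needs a separate argument, given in Section \ref{g2}. We do not settle the conjecture for $j\ge3$.

\section{Background}\label{background}

\subsection{Basic definitions}\label{defs}

Let $V$ be a Euclidean space of dimension $\ell\ge2$, and let $\Phi\subset V^*$ be a reduced, irreducible, crystallographic root system with Weyl group $W$. The set of positive roots is $\Phi^+$, and $N:=|\Phi^+|$. The coroot of $\alpha$ is $\alpha^\vee\in V$ and its reflection is $s_\alpha$. Simple roots $\alpha_i$ and their reflections $s_i$ are numbered as in \cite{Bou}. We write $\beta\ge\alpha$ if $\beta-\alpha$ is a nonnegative combination of simple roots.

Let $R:=\operatorname{Sym}V^*$ and $S:=R[z]$. The graded module $S(d)$ is generated in degree $-d$. An \emph{affine root} is a linear form $x=\alpha-gz$ with $\alpha\in\Phi$ and $g\in\bbZ$. We identify the affine hyperplane $H_{\alpha,g}:\alpha=g$ with the prime divisor $x=0$. The reflection $s_x$ in it acts linearly on $V\times\bbR$, fixing $z$. These hyperplanes cut $V$ into \emph{alcoves}. The fundamental alcove $A_0$ is defined by $0<\alpha<1$ for all $\alpha\in\Phi^+$, and $s_0$ is the reflection in its wall that misses the origin.

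\subsection{Logarithmic fields}\label{fields}

A \emph{field} is an element of $\Frac(S)\otimes V$, where $V$ has degree $0$. Reflections act on both factors. Given a root $\alpha$, we decompose a field as $\theta=f\alpha^\vee+\theta'$ with $\alpha(\theta')=0$. For $m\in\bbZ$, we say $\theta$ has \emph{contact at least $m$} along $H_{\alpha,g}$ if $f$ has order at least $m$ there and $\theta'$ has no pole there.

A \emph{contact function} $\nu$ assigns an integer to each $H_{\alpha,g}$, almost always $0$. The graded $S$-module $D(\nu)$ consists of the fields that have contact at least $\nu(H)$ along each such hyperplane $H$ and no pole along any other prime divisor. (Negative multiplicities were used in this way by Abe \cite{Abe}.) This module is finitely generated. Because $S$ is factorial, its localization at a prime $\fp$ is defined by the conditions at the height-one primes contained in $\fp$. Hence $D(\nu)$ is reflexive, and the inner product identifies the dual module $D(\nu)^*$ with $D(-\nu)$.

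When $\nu$ is the indicator function of an arrangement $\cA$ we write $D(\cA)$. This is the module of logarithmic derivations of the cone over $\cA$ that annihilate $z$. It is a complement to the Euler derivation, so it is isomorphic to the module called $D_0$ in \cite{AF,AFV}.

\subsection{Restriction to infinity}\label{restriction}

A field $\theta\in D(\nu)$ has no pole along $z=0$, so it has a restriction $\bar\theta\in\Frac(R)\otimes V$. We call $\theta$ a \emph{lift} of $\bar\theta$. The kernel of restriction is $zD(\nu)$. Thus the image $\overline{D(\nu)}$ is isomorphic to $D(\nu)/zD(\nu)$, and it has the same graded Betti numbers over $R$ as $D(\nu)$ has over $S$.

Let $E(m)\subset\Frac(R)\otimes V$ consist of the fields with contact at least $m$ along every mirror $\alpha=0$ and with no other poles. By localizing at the primes $(\alpha,z)$ one sees that
\begin{equation}\label{E:ziegler}
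\overline{D(\nu)}\subseteq E(m)\quad\text{ if }\quad\sum_g\nu(H_{\alpha,g})=m\ \text{ for all }\alpha\in\Phi^+.
\end{equation}
The module $\Omega:=E(-1)$ is that of the logarithmic one-forms of the reflection arrangement. It is free, and the degrees of a basis are the negatives of the exponents of $W$ \cite[Chapter 6]{OT}.

We use one numerical theorem. Suppose $\ell=2$ and $\cA$ has $m$ lines in each root direction. If $E(m)$ has a basis of degrees $d_1$ and $d_2$, then by \cite[Theorem 3.2]{Y05}
\begin{equation}\label{E:coker}
\dim E(m)/\overline{D(\cA)}=\chi(\cA,0)-d_1d_2.
\end{equation}

\subsection{Shi arrangements}\label{shi}

Fix an integer $\kappa$, of either sign, and put
$$
\sigma(g):=\begin{cases}\operatorname{sgn}\kappa&\text{if }1-|\kappa|\le g\le|\kappa|,\\0&\text{otherwise.}\end{cases}
$$
Note that $\sigma(1-g)=\sigma(g)$. Let $L$ be the module with contact function $\nu(H_{\alpha,g})=\sigma(g)$ for $\alpha\in\Phi^+$.

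For $\kappa>0$ this is the module of the extended Shi arrangement $\cA^{[1-\kappa,\kappa]}$, and the following facts are known. The module $L$ is free with a basis in degree $\kappa h$ \cite{Y04}. Its restriction $\bar L$ equals $E(2\kappa)$ \cite{Zie}. There is a $W$-isomorphism $\psi$ from $V$ onto the part of $E(2\kappa)$ of degree $\kappa h$ (\cite{Y02}; see \cite[Proposition 3.1]{AT}). The same three facts hold trivially for $\kappa=0$, and they follow for $\kappa<0$ by taking dual bases.

We extend $\psi$ to a $W$-equivariant, $\Frac(R)$-linear automorphism of $\Frac(R)\otimes V$. It raises degrees by $\kappa h$ and carries $E(0)$ onto $E(2\kappa)$. As in \cite{AY},
\begin{equation}\label{E:shift}
\psi(\Omega)=E(2\kappa-1).
\end{equation}
It is enough to check this along one mirror $\alpha=0$. The field $\psi(\alpha^\vee)$ changes sign under $s_\alpha$, so its component tangent to the mirror vanishes there. Hence $\psi(\alpha^\vee)/\alpha$ has contact at least $2\kappa-1$. This gives one inclusion. Along the mirror both sides contain $E(2\kappa)$ with colength one, so they are equal.

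\section{The module at infinity}\label{main}

Until Section \ref{g2} we assume $\Phi\ne G_2$, except where $G_2$ is mentioned.

A \emph{string} is a triple $X=(a,c,b)$ of distinct positive roots with $a+b=2c$. Then $a$ and $b$ are long and orthogonal, $c$ is short, and $c^\vee=a^\vee+b^\vee$. The difference $t:=a-c=c-b$ is a short root. We order the string so that $t$ is positive, and we call $b$ its \emph{bottom}. Each subsystem of type $B_2$ contains exactly one string, and there are no other strings.

For a root $\alpha$ and a string $X$, define
$$
\phi_\alpha:=\frac{\alpha^\vee}{\alpha},\qquad \omega_X:=\frac{b\,a^\vee-a\,b^\vee}{abc}.
$$
These fields have degrees $-1$ and $-2$, and
\begin{equation}\label{E:omega}
b\,\omega_X=2\phi_a-\phi_c,\qquad a\,\omega_X=\phi_c-2\phi_b.
\end{equation}
Clearly $\phi_\alpha\in\Omega$. Since $a$ and $b$ are coprime, \eqref{E:omega} shows that $\omega_X\in\Omega$. Let $\Lambda\subseteq\Omega$ be the $R$-module generated by all the $\phi_\alpha$ and $\omega_X$.

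\begin{thm}\label{T:main}
Let $k\ge-1$ and $D=D(\cL_k)$. There are isomorphisms of graded $R$-modules
$$
D/zD\cong\Lambda\big(-(k+2)h\big)\qquad\text{and}\qquad D^*/zD^*\cong\Lambda\big((k+1)h\big).
$$
\end{thm}

The proof occupies the next two sections. To see what the theorem says about resolutions we need the Betti numbers of $\Lambda$.

We begin with a remark on localization. Let $\Lambda_0\subseteq\Lambda$ be generated by the $\phi_\alpha$ alone. This is essentially Dolgachev's module of logarithmic forms \cite{Dol}, and it contains $R\otimes V$. For a prime $\fp$ of $R$, the roots in $\fp$ form a subsystem $\Phi'$, possibly reducible. Let $V''$ be their common kernel. Each module $P$ among $\Lambda_0$, $\Lambda$, and $E(m)$ has a counterpart $P'$ for $\Phi'$, over a polynomial ring $R'$, and
\begin{equation}\label{E:local}
P_\fp=(R_\fp\otimes_{R'}P')\oplus(R_\fp\otimes V'').
\end{equation}
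Indeed, the roots outside $\Phi'$ are units at $\fp$, and by \eqref{E:omega} a string not contained in $\Phi'$ has $\omega_X\in(\Lambda_0)_\fp$.

Let $n$ be the number of strings. Let $u$ be the number of classes into which $\Phi^+$ falls when the three roots of each string are declared equivalent. Let $r$ be the dimension of the space spanned by the $n$ linear relations $a^\vee+b^\vee-c^\vee=0$ among the positive coroots.

\begin{prop}\label{P:betti}
The minimal free resolution of $\Lambda$ has the form
$$
0\to R^{\,n-r}\to R(1)^{2n-N+u}\oplus R^{\,N-\ell-r}\to R(2)^{n}\oplus R(1)^{u}\to\Lambda\to0 .
$$
\end{prop}

\begin{proof}
In a relation $\sum p_\alpha\phi_\alpha=0$, each $p_\alpha$ must be divisible by $\alpha$, and the quotients give a relation among the coroots. So $\Lambda_0$ has the minimal resolution
$$
0\to R\otimes K\to R(1)^N\to\Lambda_0\to0,
$$
where $K$ is the space of linear relations among the positive coroots. Its dimension is $N-\ell$.

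By \eqref{E:omega}, the prime $\fp_X:=(a,b)$ annihilates $\omega_X$ modulo $\Lambda_0$. In type $B_2$ the field $\omega_X$ is not in $\Lambda_0$, because of its degree. By \eqref{E:local}, therefore, $\omega_X\notin(\Lambda_0)_{\fp_X}$ in every type. The surjection $\bigoplus_X(R/\fp_X)(2)\to\Lambda/\Lambda_0$ is thus injective at every associated prime of its domain, so it is an isomorphism. In particular, $\Lambda/\Lambda_0$ is resolved by $n$ Koszul complexes.

Consider the long exact sequence of $\Tor(-,\bbR)$ for $\Lambda_0\subseteq\Lambda$. By \eqref{E:omega}, the connecting map $\Tor_1(\Lambda/\Lambda_0)\to\Tor_0(\Lambda_0)$ sends its $2n$ basis vectors to the elements $2\phi_a-\phi_c$ and $\phi_c-2\phi_b$. As $c$ is always short and $a,b$ are always long, the cokernel has dimension $u$. The connecting map $\Tor_2(\Lambda/\Lambda_0)\to\Tor_1(\Lambda_0)=K$ sends the basis vector for $X$ to the syzygy
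$$
a(2\phi_a-\phi_c)-b(\phi_c-2\phi_b)=2(a\phi_a+b\phi_b-c\phi_c),
$$
so it has rank $r$. These two ranks give the stated Betti numbers.
\end{proof}

In types $B$ and $C$ every string contains a root that lies in no other string, so $r=n$. In the simply laced types $n=0$. Thus $\Lambda$ has projective dimension at most $2$, and at most $1$ unless $\Phi=F_4$.

\begin{cor}\label{C:table}
Let $\Phi$ be any irreducible root system of rank $\ell\ge2$, let $k\ge-1$, and let $D=D(\cL_k)$. Both $D\big((k+2)h\big)$ and $D^*\big(-(k+1)h\big)$ have minimal free resolutions of the following form.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{ll}
A_\ell,\ D_\ell,\ E_\ell:& 0\to S^{N-\ell}\to S(1)^N,\\
B_\ell:& 0\to S^{\binom\ell2}\to S(2)^{\binom\ell2}\oplus S(1)^{\ell},\\
C_\ell:& 0\to S(1)^{\binom{\ell-1}2}\oplus S^{\binom\ell2}\to S(2)^{\binom\ell2}\oplus S(1)^{\binom\ell2+1},\\
F_4:& 0\to S^2\to S(1)^{16}\oplus S^4\to S(2)^{18}\oplus S(1)^4,\\
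G_2:& 0\to S\to S(3)\oplus S(2)\oplus S(1).
\end{array}
$$
In particular, $D(\cL_k)$, $D(\cL_{k+1})(h)$, and $D(\cL_k)^*\big(-(2k+3)h\big)$ have the same graded Betti numbers.
\end{cor}

\begin{proof}
For $\Phi\neq G_2$, combine Theorem \ref{T:main} and Proposition \ref{P:betti} with the values of $n$, $u$, and $r$ found in Section \ref{examples}. For $G_2$ use Theorem \ref{T:g2}.
\end{proof}

For the proof of Theorem \ref{T:main} we put the modules and their duals into one sequence, indexed by the integer $\kappa$ of Section \ref{shi}. For $B\subseteq\Phi^+$, let $M_\kappa(B)$ be the module whose contact function is
$$
\nu(H_{\alpha,g})=\begin{cases}\sigma(g)-1&\text{if }\alpha\in B\text{ and }g=1-\kappa,\\ \sigma(g)&\text{otherwise,}\end{cases}\qquad(\alpha\in\Phi^+).
$$
It increases with $B$, from $M_\kappa(\varnothing)=L$ to $M_\kappa:=M_\kappa(\Phi^+)$. Comparing contact functions gives $M_\kappa^*=M_{1-\kappa}$ and
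\begin{equation}\label{E:identify}
D(\cL_k)=M_{k+2},\qquad D(\cL_k)^*=M_{-k-1}.
\end{equation}

\begin{thm}\label{T:kappa}
For every $\kappa\in\bbZ$, $\ \overline{M_\kappa}=\psi(\Lambda)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:main}]
Apply Theorem \ref{T:kappa} to the two modules in \eqref{E:identify}, noting that $\psi(\Lambda)\cong\Lambda(-\kappa h)$.
\end{proof}

\section{Lifting by corrected reflections}\label{lifting}

In this section we prove that $\psi(\Lambda)\subseteq\overline{M_\kappa}$. The \emph{corrected reflection} in an affine root $x$ is the operator on fields given by
$$
T_x\theta:=\frac{(x-\kappa z)\,s_x\theta+\kappa z\,\theta}{x}=s_x\theta+\kappa z\,\frac{\theta-s_x\theta}{x}.
$$

\begin{lem}\label{L:hecke}
Let $x$ be an affine root with linear part $\alpha$. Suppose the contact function $\nu$ has the value $\sigma(g)$ on the hyperplane $x=gz$ for every $g\in\bbZ$, and that $\nu(s_xH)=\nu(H)$ for every other hyperplane $H$. Then $T_x$ maps $D(\nu)$ into itself, preserving degrees, and $\overline{T_x\theta}=s_\alpha\bar\theta$.
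\end{lem}

\begin{proof}
Only the first assertion needs proof. Let $\theta\in D(\nu)$. Along a prime divisor other than the hyperplanes $x=gz$, both $\theta$ and $s_x\theta$ satisfy the required condition and $x$ is a unit.

Along $x=gz$ with $g\ne0$, the field $s_x\theta$ has contact at least $\sigma(-g)$. We have $\sigma(-g)\ge\sigma(g)$ unless $g=\kappa$. In that case $\sigma(-g)=\sigma(g)-1$, and the factor $x-\kappa z$ makes up the difference.

Along $x=0$ there is nothing to prove if $\kappa=0$. Otherwise $\sigma(0)=\pm1$ is odd. Writing $\theta=f\alpha^\vee+\theta'$, we have
$$
\theta-s_x\theta=(f+s_xf)\,\alpha^\vee+(\theta'-s_x\theta').
$$
The invariant function $f+s_xf$ is zero or has even order along $x=0$, so its order is at least $\sigma(0)+1$. The field $\theta'-s_x\theta'$ vanishes along $x=0$. Hence $(\theta-s_x\theta)/x$ has contact at least $\sigma(0)$, and so does $T_x\theta$.
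\end{proof}

We apply the lemma first to Shi modules, to obtain a few lifts to start from. For an alcove $A=wA_0$, with $w$ in the affine Weyl group, put $L_A:=wL$. Its contact function has the value $\sigma(g)$ on $x=gz$ whenever $x$ is an affine root with $0<x<1$ on $A$. The module $L_A$ restricts onto $E(2\kappa)$ and has no elements of degree less than $\kappa h$. So for $v\in V$ the field $\psi(v)$ has exactly one homogeneous lift in $L_A$, which we call $\Psi_A(v)$.

\begin{lem}\label{L:cross}
Let the affine root $x$, with linear part $\alpha$, be positive on $A$ and vanish on a wall of $A$. Put $A':=s_xA$ and $F:=\Psi_A(\alpha^\vee)/(x-\kappa z)$. Then $\bar F=\psi(\phi_\alpha)$ and
\begin{equation}\label{E:cross}
\Psi_{A'}(v)=\Psi_A(v)+\kappa z\,\alpha(v)\,F\qquad\text{for }v\in V.
\end{equation}
\end{lem}

\begin{proof}
The formula for $\bar F$ is immediate. Only one hyperplane separates $A$ from $A'$, so the contact functions of $L_A$ and $L_{A'}=s_xL_A$ agree on all hyperplanes not parallel to it. Thus Lemma \ref{L:hecke} applies to $L_A$. By the uniqueness of lifts,
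$$
T_x\Psi_A(s_\alpha v)=\Psi_A(v)\qquad\text{and}\qquad s_x\Psi_A(s_\alpha v)=\Psi_{A'}(v).
$$
Therefore $x\Psi_A(v)=(x-\kappa z)\Psi_{A'}(v)+\kappa z\Psi_A(s_\alpha v)$. Substituting $s_\alpha v=v-\alpha(v)\alpha^\vee$ gives \eqref{E:cross}.
\end{proof}

(For $\kappa>0$ and the linear walls of $A_0$, Equation \eqref{E:cross} restates formulas of \cite{AT}.)

For a positive root $b$, let $U_b:=\{\beta\in\Phi^+:\beta\ge b\}$. We say that $f\in\Omega$ \emph{lifts above $b$} if $\psi(f)$ has a lift in $M_\kappa(U_b)$. Such a field also lifts above every smaller positive root.

\begin{lem}\label{L:top}
If $b$ is the highest root or the highest short root, then $\phi_b$ lifts above $b$. If $X=(a,c,b)$ is a string in which $c$ is the highest short root and $a-c$ is simple, then $\omega_X$ lifts above $b$.
\end{lem}

\begin{proof}
Consider the following words and decreasing sequences of roots $\beta_1>\cdots>\beta_p$. We regard $B_2$ as $C_2$, and we write roots of $F_4$ by their coefficients in the simple roots.
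$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
A_\ell,D_\ell,E_\ell:& s_0 & \text{the highest root},\\
B_\ell:& s_0s_2s_3\cdots s_{\ell-1}s_\ell s_{\ell-1}\quad & \epsilon_1+\epsilon_2,\ \ldots,\ \epsilon_1+\epsilon_\ell,\ \epsilon_1,\ \epsilon_1-\epsilon_\ell,\\
C_\ell:& s_0s_1s_0 & 2\epsilon_1,\ \epsilon_1+\epsilon_2,\ 2\epsilon_2,\\
F_4:& s_0s_1s_2s_3s_2 & 2342,\ 1342,\ 1242,\ 1232,\ 1222.
\end{array}
$$
Each word defines a gallery $A_0,A_1,\ldots,A_p$ whose $i$-th step crosses the wall $z-\beta_i=0$, leaving its positive side. In the last three rows, $\beta_{p-1}$ is the highest short root and $\beta_1,\ldots,\beta_{p-2}$ are all the roots above it. So $(\beta_{p-2},\beta_{p-1},\beta_p)$ is the only string of the kind in the statement.

On $A_i$ we have $1<\alpha<2$ for $\alpha=\beta_1,\ldots,\beta_i$ and $0<\alpha<1$ for the other positive roots. For the former roots, the contact function of $L_{A_i}$ on $H_{\alpha,g}$ is $\sigma(g-1)$. This is at least $\sigma(g)$ unless $g=1-\kappa$, where it is at least $\sigma(g)-1$. Hence $L_{A_{i-1}}$ and $L_{A_i}$ both lie in $M_\kappa(U_{\beta_i})$.

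The field $F$ of Lemma \ref{L:cross} for the $i$-th step is a lift of $\psi(\phi_{\beta_i})$. If $\kappa\ne0$, then $zF\in M_\kappa(U_{\beta_i})$ by \eqref{E:cross}. Since $F$ has no pole along $z=0$, it too belongs to that module. If $\kappa=0$, then $F=\beta_i^\vee/(\beta_i-z)$, taking $\psi$ to be the identity, and the same conclusion is clear. This proves the first assertion.

For the second, let $F_a,F_c,F_b$ be the fields of the last three steps. They all lie in $M_\kappa(U_b)$. Write $x_a=z-a$, $x_c=z-c$, $x_b=z-b$, and $y=\kappa z$, and let $\Psi=\Psi_{A_{p-3}}$. Since $a(c^\vee)=2$, $a(b^\vee)=0$, and $c(b^\vee)=1$, Lemma \ref{L:cross} gives
\begin{align*}
(x_a-y)F_a&=-\Psi(a^\vee),\\
(x_c-y)F_c&=-\Psi(c^\vee)+2yF_a,\\
(x_b-y)F_b&=-\Psi(b^\vee)+yF_c.
\end{align*}
From $c^\vee=a^\vee+b^\vee$ we obtain $x_cF_c=(x_a+y)F_a+(x_b-y)F_b$. As $2x_c=x_a+x_b$, this can be written
$$
\frac{F_c-2F_a}{x_b-y}=\frac{2F_b-F_c}{x_a+y}.
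$$
The two denominators are coprime, so along each prime divisor one of them is a unit. Therefore this field belongs to $M_\kappa(U_b)$. By \eqref{E:omega} its restriction is $\psi(\omega_X)$.
\end{proof}

The next lemma moves lifts down the root poset.

\begin{lem}\label{L:stable}
Let $b$ be a positive root. Suppose that $b(\alpha_i^\vee)<0$, or that $b(\alpha_i^\vee)=0$ and $b$ is long. If $f$ lifts above $b$, then so does $s_if$.
\end{lem}

\begin{proof}
Since $b\ne\alpha_i$, we have $\alpha_i\notin U_b$. We claim that $s_iU_b=U_b$. Let $\beta\in U_b$, put $m:=\beta(\alpha_i^\vee)\le2$, and let $d\ge0$ be the coefficient of $\alpha_i$ in $\beta-b$. We must show that $d\ge m$. We have
$$
2d\ \ge\ (\beta-b)(\alpha_i^\vee)\ =\ m-b(\alpha_i^\vee),
$$
which suffices unless $m=2$ and $b(\alpha_i^\vee)=0$. In that case $d\geq1$, the roots $\beta$ and $b$ are long, and $\alpha_i$ is short. The coefficient of a short simple root in a long root is even, so $d\ge2$.

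Because $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$ and preserves $U_b$, Lemma \ref{L:hecke} applies to $M_\kappa(U_b)$ with $x=\alpha_i$. If $\theta$ is a lift of $\psi(f)$ in that module, then $T_{\alpha_i}\theta$ is a lift of $s_i\psi(f)=\psi(s_if)$.
\end{proof}

\begin{thm}\label{T:lift}
Every $\phi_b$ lifts above $b$, and every $\omega_X$ lifts above the bottom of $X$. Consequently $\psi(\Lambda)\subseteq\overline{M_\kappa}$.
\end{thm}

\begin{proof}
We use downward induction on the height of $b$. A dominant root is covered by Lemma \ref{L:top}. Otherwise there is an $i$ with $s_ib>b$. Then $\phi_{s_ib}$ lifts above $s_ib$, hence above $b$, and Lemma \ref{L:stable} shows that $\phi_b=s_i\phi_{s_ib}$ does too.

Now let $X=(a,c,b)$ be a string, with difference $t$. The roots $a$ and $c$ are not simple. So if $\alpha_i\ne b,t$, then $s_iX$ is a string with bottom $s_ib$, and $\omega_{s_iX}=s_i\omega_X$. There are three cases.

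Suppose first that $b(\alpha_i^\vee)<0$ for some $\alpha_i\ne t$. Then we apply induction to $s_iX$ and conclude by Lemma \ref{L:stable}. Since $b(t^\vee)<0$, this case includes every string whose difference is not simple.

Outside that case, $t$ is simple and $b(\alpha_i^\vee)\ge0$ for all the other simple roots. Suppose that $b(\alpha_i^\vee)=0$ for some neighbor $\alpha_i$ of $t$ in the Dynkin diagram. Then $s_iX$ has bottom $b$ and its difference $s_it$ is not simple. By the first case $\omega_{s_iX}$ lifts above $b$. As $b$ is long, Lemma \ref{L:stable} applies again.

In the remaining case $b(\alpha_i^\vee)\ge1$ for every neighbor $\alpha_i$ of $t$. For these neighbors $t(\alpha_i^\vee)=-1$, because $t$ is short. Also $c(t^\vee)=0$. Thus $c=b+t$ is dominant, so it is the highest short root, and Lemma \ref{L:top} applies.
\end{proof}

\section{Reduction to rank two}\label{ranktwo}

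By Theorem \ref{T:lift} and Equations \eqref{E:ziegler} and \eqref{E:shift},
\begin{equation}\label{E:sandwich}
\psi(\Lambda)\ \subseteq\ \overline{M_\kappa}\ \subseteq\ E(2\kappa-1)=\psi(\Omega).
\end{equation}
We show that the first inclusion is an equality by comparing colengths in codimension two. The second inclusion in \eqref{E:sandwich} and the next lemma hold for $G_2$ as well.

\begin{lem}\label{L:colength}
For every $\kappa\in\bbZ$, the dimension of $E(2\kappa-1)/\overline{M_\kappa}$ is $1$ in type $A_2$, $2$ in type $B_2$, and $6$ in type $G_2$.
\end{lem}

\begin{proof}
Let $\kappa\ge1$. The Linial arrangement has $h$ lines, no two of them parallel. Its multiple points are all double in type $A_2$. It has one triple point in type $B_2$, and one triple and one quadruple point in type $G_2$. So $\chi(\cL_{-1},t)=t^2-ht+e$ with $e=3,5,11$, respectively. Put $v=(\kappa-1)h$. By \eqref{E:laws}, $\chi(\cL_{\kappa-2},0)=v^2+hv+e$. By \eqref{E:shift}, $E(2\kappa-1)$ has a basis of degrees $v+1$ and $v+h-1$. Equation \eqref{E:coker} now gives the dimension $e-h+1$.

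In the plane, rotating fields by a right angle and multiplying them by the homogeneous defining polynomial of $\cL_{\kappa-2}$ carries $M_{1-\kappa}$ onto $M_\kappa$. At infinity the same operation carries $E(1-2\kappa)$ onto $E(2\kappa-1)$. This proves the lemma for the nonpositive parameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:kappa}]
The module $\psi^{-1}(\overline{M_\kappa})/\Lambda$ is contained in $\Omega/\Lambda$. It is therefore enough to show that it vanishes at each associated prime $\fp$ of $\Omega/\Lambda$.

By the Auslander--Buchsbaum formula, the height of $\fp$ equals the projective dimension of $(\Omega/\Lambda)_\fp$. Since $\Omega$ is free, Proposition \ref{P:betti} bounds this by $3$. So the subsystem $\Phi'=\Phi\cap\fp$ has rank at most $3$, and its components have types $A$, $B$, and $C$. By \eqref{E:local} and the remark after Proposition \ref{P:betti}, $\Lambda_\fp$ has projective dimension at most $1$. Hence $\fp$ has height at most $2$. If all components of $\Phi'$ had type $A_1$ we would have $\Lambda_\fp=\Omega_\fp$. Thus $\Phi'$ has type $A_2$ or $B_2$, and its roots generate $\fp$.

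By \eqref{E:local}, the length of $(\Omega/\Lambda)_\fp$ is the dimension of $\Omega'/\Lambda'$. If $\Phi'$ has Coxeter number $h'$, then $\Omega'\cong R'(1)\oplus R'(h'-1)$. Its part of degree $-1$ has dimension $h'$, so it is spanned by the $h'$ independent fields $\phi_\alpha$. Therefore $\Lambda_0'$ contains everything of degree at least $-1$ and has codimension $\binom{h'-1}2$. In type $B_2$ the field $\omega_X$ lowers the codimension by one. So $(\Omega/\Lambda)_\fp$ has length $1$ in type $A_2$ and length $2$ in type $B_2$.

The localization of $M_\kappa$ at the prime $(\fp,z)$ of $S$ involves only the hyperplanes $H_{\alpha,g}$ with $\alpha\in\Phi'$. So it decomposes as in \eqref{E:local}, in terms of the module $M_\kappa$ of $\Phi'$ with the positive roots $\Phi'\cap\Phi^+$. It follows from Lemma \ref{L:colength} that $\big(E(2\kappa-1)/\overline{M_\kappa}\big)_\fp$ also has length $1$ or $2$, respectively. By \eqref{E:sandwich}, $\psi(\Lambda)$ and $\overline{M_\kappa}$ agree at $\fp$.
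\end{proof}

\section{The root system $G_2$}\label{g2}

The proof of Lemma \ref{L:stable} breaks down for $G_2$. In its place we borrow lifts from $D_4$, which has the same Coxeter number.

\begin{thm}\label{T:g2}
For $\Phi=G_2$ and every $\kappa\in\bbZ$, the module $M:=M_\kappa(6\kappa)$ has a minimal free resolution
$$
0\to S\to S(3)\oplus S(2)\oplus S(1)\to M\to0.
$$
\end{thm}

\begin{proof}
The isomorphism in the proof of Lemma \ref{L:colength} lets us assume $\kappa\ge1$.

We work first in type $D_4$. Let $\tau$ be a diagram automorphism of order three. The map $\tau^{-1}\psi\tau$ is $W$-equivariant, so it is a real multiple of $\psi$. The multiplier has cube $1$, so $\tau$ commutes with $\psi$. There are six $\tau$-orbits $O$ of positive roots, and on the fixed plane $V^\tau$ they restrict to the six positive roots of $G_2$. By Theorem \ref{T:lift} and averaging, each field $\psi\big(\sum_{\alpha\in O}\phi_\alpha\big)$ has a $\tau$-invariant lift of degree $6\kappa-1$. These polynomial fields are tangent to $V^\tau$, and they restrict there to elements of the module $M_\kappa$ of $G_2$. Their restrictions to infinity are linearly independent over $\bbR$, because $\psi$ is invertible off the mirrors and the six sums have their poles on six different lines of $V^\tau$.

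Return to $G_2$, where $\Omega\cong R(5)\oplus R(1)$. The part of degree $-1$ has dimension six, and we have just shown that $\psi^{-1}(\overline{M_\kappa})$ contains it. With Lemma \ref{L:colength} this gives
$$
M/zM\cong I(5)\oplus R(1),
$$
where $I$ is a homogeneous ideal of colength $6$ that contains the fourth power of the homogeneous maximal ideal $\fm$. Then $\dim I/\fm^4=4$. So either $I=\fm^3$, or $I=(q,c)+\fm^4$ for a quadric $q$ and a cubic $c$ not divisible by $q$. If $q$ and $c$ are coprime, then $I=(q,c)$ and the theorem follows.

In the other cases the minimal resolution of $M$, which has length one, has $m$ generators of degree less than $-1$ and $m-1$ relations of degree $-1$. Here $m=4$ if $I=\fm^3$, and $m=2$ if $q$ and $c$ have a common factor. By minimality those relations involve only those generators, which therefore span a submodule of rank one. Its saturation in the reflexive module $M$ is reflexive of rank one, hence free. But two members of a minimal generating set cannot be multiples of the same element. So these cases do not occur.
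\end{proof}

\section{Examples}\label{examples}

It remains to find the numbers $n$, $u$, and $r$ of Proposition \ref{P:betti}.

\subsection{The simply laced types}

There are no strings, so $n=r=0$ and $u=N$. The resolution is
$$
0\to S\big(-(k+2)h\big)^{N-\ell}\to S\big(1-(k+2)h\big)^{N}\to D(\cL_k)\to0 .
$$
For $A_2$ and $A_3$ this agrees with \cite{AFV} and \cite{AF}. For $E_8$ there are $120$ generators of degree $30k+59$, subject to $112$ independent linear relations.

\subsection{Types $B$ and $C$}

In both types $N=\ell^2$ and $r=n=\binom\ell2$.

The strings of $B_\ell$ are $(\epsilon_i+\epsilon_j,\ \epsilon_i,\ \epsilon_i-\epsilon_j)$ for $i<j$. There is one class for each $i$, so $u=\ell$.

The strings of $C_\ell$ are $(2\epsilon_i,\ \epsilon_i+\epsilon_j,\ 2\epsilon_j)$ for $i<j$. Their roots form a single class, and each $\epsilon_i-\epsilon_j$ is a class by itself, so $u=\binom\ell2+1$.

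For $\ell=2$ both results agree with \cite{AF}. For $\ell\ge3$ the Betti numbers distinguish the two types, although the reflection arrangements are the same.

\subsection{Type $F_4$}

The short positive roots fall into three \emph{frames} of four mutually orthogonal roots, and so do the long ones. A short frame is totally ordered, say $c_1>c_2>c_3>c_4$, and the long positive roots are the $c_i\pm c_j$ with $i<j$. The strings are $(c_i+c_j,\ c_i,\ c_i-c_j)$, so $n=18$.

The lowest root of each short frame lies in no string. Every other short root shares a string with long roots. Any two roots of a long frame share a string, and the strings through $c_1$ meet all three long frames. Thus $u=4$.

In a linear dependence among the $18$ relations, each short root must cancel. So we need only consider differences of relations that have the same middle root, and each short frame gives three independent differences. The long roots form a system $D_4$, in which the eight roots $c_i\pm c_j$ with $i\le2<j$ are the vertices of a cube that does not depend on the frame. Two of the three differences are the alternating sums around two opposite faces of this cube. The third involves $c_1-c_2$, which occurs in none of the other eight differences. The six alternating sums span the affine dependencies of the cube, a space of dimension $4$. Hence there are two dependencies, and $r=16$.

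\subsection{Wider intervals}

Our argument uses twice the fact that $\cL_k$ differs from a Shi arrangement by one hyperplane in each direction. That is why its restriction to infinity can be compared, by \eqref{E:shift}, with a module that does not depend on $k$. It is also why subsystems of rank two determine the restriction. For $\cA^{[-k,k+j]}$ with $j\ge3$ the corrected reflections still produce lifts, but we have no description of the restriction against which to measure them.

\end{document}
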